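# Deconfined topological phase in a two-dimensional quantum link model without plaquette terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spin-1/2 $U(1)$ quantum link model on the square lattice, with one fermion species and only hopping and on-site potentials, has a deconfined disordered phase in the thermodynamic limit. Earlier evidence for such a phase came from simulations on at most four legs. The phase occupies an open set of couplings around an explicit superlattice. It is gapped, its four ground states on the torus are dressed Rokhsar-Kivelson states, and its charges can be separated at bounded cost although they cannot be created locally. We also prove that the energy of two static charges is bounded for all couplings. This excludes the logarithmic growth left open for the uniform model, and shows that this energy alone cannot establish deconfinement.

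---

Quantum link models (QLMs) realize gauge invariance with finite-dimensional link variables [1], which makes them natural targets for quantum simulators. Plaquette interactions are hard to engineer, so it matters whether fermion hopping alone can produce deconfinement. Cardarelli, Greschner and Santos [2] studied this question numerically on up to four legs. At small mass they found a disordered phase resembling a Rokhsar-Kivelson (RK) state, with a slowly growing energy between static charges. They could neither reach the two-dimensional (2D) limit nor distinguish saturation from logarithmic growth. Later studies of the liquid-like regime also used four-leg cylinders [3,4]. There is a further difficulty: dynamical matter can screen static charges even without deconfinement [5,6].

In this Letter we prove that the Hamiltonian of Ref. [2], with the same Gauss law and periodically modulated couplings, has a deconfined RK-like phase in 2D. The links make the fermions pair, which reduces $U(1)$ to $\mathbb Z_2$ as in the charge-2 mechanism of Fradkin and Shenker [5]. Matter-induced plaquette terms have been studied in theories whose gauge group is $\mathbb Z_2$ from the outset [7]. Topological order from single-spin flips was predicted for Rydberg arrays [8]. The closest rigorous results concern blockade Hamiltonians designed to have exact local $\mathbb Z_2$ symmetries [9,10]. Here the $\mathbb Z_2$ structure is only emergent, and the constraints are dictated by Gauss' law.

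***2D QLM.–*** On a square lattice with sublattices A and B, consider

$$
H=-\sum_{\langle \mathbf r\mathbf r'\rangle}J_{\mathbf r\mathbf r'}\left(\psi^\dagger_{\mathbf r}S^+_{\mathbf r\mathbf r'}\psi_{\mathbf r'}+{\rm h.c.}\right)+\sum_{\mathbf r}\mu_{\mathbf r}n_{\mathbf r}. \tag{1}
$$

It commutes with

$$
G_{\mathbf r}=\varepsilon_{\mathbf r}-n_{\mathbf r}+\sum_{\mathbf k=\mathbf x,\mathbf y}\left(S^z_{\mathbf r,\mathbf r+\mathbf k}-S^z_{\mathbf r-\mathbf k,\mathbf r}\right),
$$

where $\varepsilon_{\mathbf r}=1$ on A and $0$ on B.

Call a link a *dimer* if its flux points from A to B, and *empty* otherwise. Let $d_{\mathbf r}$ count the dimers at $\mathbf r$. In the gauge vacuum $G_{\mathbf r}=0$,

$$
d_{\mathbf r}=1+n_{\mathbf r}\ \text{ on A},\qquad d_{\mathbf r}=2-n_{\mathbf r}\ \text{ on B}. \tag{2}
$$

The allowed configurations thus have $d_{\mathbf r}\in\{1,2\}$, and a hop flips one link. Up to a constant, the potential is $\sum w_{\mathbf r}d_{\mathbf r}$, with $w_{\mathbf r}=\mu_{\mathbf r}$ on A and $w_{\mathbf r}=-\mu_{\mathbf r}$ on B.

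We divide the lattice into $5\times5$ cells. The symbol $O(\ell^{-\infty})$ means decay faster than every power, uniformly in the system size. A unitary is *quasi-local* if conjugation by it or its inverse spreads a local operator beyond distance $\ell$ only by $O(\ell^{-\infty})$.

**Theorem 1.** There are couplings $J^0\ge0$ and $\mu^0$, periodic under the translations $(5,\pm5)$, and constants $\epsilon,E_g>0$ with the following property. Take any sufficiently large $L\times L$ torus with $L\in10\mathbb N$, and any real couplings that differ from $J^0,\mu^0$ by at most $\epsilon$ each. Then, in the gauge vacuum:

(a) The four lowest levels of $H$ lie within $O(L^{-\infty})$ of the ground energy $E_0$. They are separated from all other levels by at least $E_g$.

(b) Their span is the image of four equal-amplitude loop states (toric-code states [11]) under a gauge-invariant quasi-local unitary $U$. Local observables distinguish them only by $O(L^{-\infty})$.

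(c) For any two cells $c,c'$ at distance $\ell$, there is a state $\Psi_{cc'}$ with an excitation at each and mean energy
$$
E_0+m_c+m_{c'}+O(\ell^{-\infty}),
$$
where $m_c$ is bounded and independent of $c'$. Each excitation reverses the dressed fermion parity $U(-1)^{\sum_{\mathbf r\in c}n_{\mathbf r}}U^\dagger$ of its cell. Moreover,
$$
\langle\Psi_{cc'}|O|\Psi_0\rangle=O(\ell^{-\infty})
$$
for every normalized state $\Psi_0$ in that span and every gauge-invariant $O$ of norm at most one supported within $\ell/10$ of $\{c,c'\}$.

Part (c) is deconfinement in a sense that screening cannot imitate. The allowed neighborhood includes couplings with $J_{\mathbf r\mathbf r'}>0$ on every link.

***Superlattice.–*** Label the sites of a cell as

```
f f p f f
f f s f f
p s o s p
f f u f f
f f v f f
```

and reflect every second cell, in a checkerboard pattern, about its middle row. Each $p$ then faces a $p$, and each $v$ faces a $v$. We call the $p$–$p$ links *bonds*. Cells and bonds form a honeycomb lattice. The couplings are:

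| Link | Hopping | Site | Potential $w_{\mathbf r}$ |
|---|---|---|---|
| $f$–$f$ within a $2\times2$ corner | $\Lambda^2$ | $f$ | $-\Lambda^3$ |
| $o$–$s$, $s$–$p$, $o$–$u$ | $J_1,\ J_2,\ J_3$ | $o,\ s$ | $\lambda^3$ |
| $u$–$v$ | $1$ | $u,\ v$ | $0$ |
| bond | $h\Delta$ | $p$ | $w$ |

All other links have $J^0=0$ and are called *inert*. Their spins are not fixed by hand, but will be selected by energy. We set

$$
J_3=\lambda^2,\qquad J_2=\eta\lambda^2,\qquad J_1^2=2(J_2^2+J_3^2)+2\lambda^3(\xi+w), \tag{3}
$$

and $g=\eta\sqrt{2+2\eta^2}$. The numbers $\xi,w,\Delta$ are determined by $g$ below.

Let $D_0$ be the allowed configuration with dimers on the edges of the corner plaquettes and on the links $s$–$p$, $o$–$u$, $u$–$v$ and $v$–$v$. Let $X_e$ flip link $e$. Let $Z_e=1$ if $e$ agrees with $D_0$, and $Z_e=-1$ otherwise. Order the links arbitrarily. Eliminating the fermions (Supplementary Sec. I) turns the hopping operator on $e=\mathbf r\mathbf r'$ into

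$$
T_e=\Pi_{\mathbf r}\Pi_{\mathbf r'}\,X_e\prod_{e'<e,\ e'\text{ adjacent to }e}Z_{e'}\;\Pi_{\mathbf r}\Pi_{\mathbf r'}, \tag{4}
$$

where $\Pi_{\mathbf r}$ projects on $d_{\mathbf r}\in\{1,2\}$.

We work with unconstrained link qubits and add a penalty $M\sum(1-\Pi_{\mathbf r})$, with $M$ much larger than all other couplings. The gauge vacuum is the invariant subspace where every $\Pi_{\mathbf r}=1$.

***Large potential limit.–*** Write

$$
H=\sum_cH_c-h\Delta\sum_{\rm bonds}T_e .
$$

Here $H_c$ contains the internal hopping, potentials and penalties of cell $c$. It is diagonal in the links leaving $c$, so all $H_c$ commute. Let $\sigma$ be the configuration of the three bonds of $c$, and $Q$ its number of dimers.

**Lemma 1.** For small $g>0$ one can choose $\xi$, $w$ and $\Delta=\frac{3}{512}g^6+O(g^8)$ so that the following holds for large $\lambda$ and $\Lambda\gg\lambda^3$. For each $\sigma$, $H_c$ has a unique ground state $\phi_\sigma$ on the non-bond links touching $c$, with gap at least $1/2$. Its inert links agree with $D_0$, and its energy is

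$$
{\rm const}+\Delta\,\frac{1-(-1)^Q}{2}+O(1/\lambda). \tag{5}
$$

Also $\|\phi_\sigma-\phi_0\|=O(g+1/\lambda)$, where $\phi_0$ belongs to three empty bonds.

*Proof.* Consider a corner plaquette. If all four sites have $d=2$ and $k$ of its own edges are dimers, second-order perturbation theory gives the energy $-8\Lambda^3-k\Lambda/2+O(1/\Lambda)$. Other states lie higher by order $\Lambda^3$. The value $k=4$ requires all eight outgoing links to be empty. A dimer on any of them therefore costs order $\Lambda$, which the central cross cannot compensate.

This fixes every inert link except $v$–$v$. The corners decouple in a unique state independent of $\sigma$.

Suppose first that $v$–$v$ is a dimer. The low states of the cross have $d_o=d_s=1$. They are:

- $|0\rangle$, the configuration $D_0$;
- $|v\rangle$, obtained from it by emptying $u$–$v$;
- $|i\rangle$, obtained from $|0\rangle$ by filling $o$–$s_i$ and emptying $o$–$u$ and $s_i$–$p_i$. This is allowed only if bond $i$ is a dimer, so there are $Q$ such states.

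Second-order processes in $J_{1,2,3}$ add one dimer and remove it again. They shift $|0\rangle$ and $|v\rangle$ by $-3J_1^2/(2\lambda^3)$, and $|i\rangle$ by $-(J_1^2+J_2^2+J_3^2)/\lambda^3$. The potential on $p_i$ lowers $|i\rangle$ by a further $w$. By Eq. (3), $|i\rangle$ lies $\xi$ above $|0\rangle$.

At third order, $|0\rangle$ couples to $|i\rangle$. The link $o$–$s_i$ must be filled first. The other two links are disjoint, so their two possible orders contribute with the same sign. The magnitude of the amplitude is
$$
\frac{2J_1J_2J_3}{2\lambda^3\cdot\lambda^3}=g+O(1/\lambda).
$$

Higher orders are $O(\lambda^8/\lambda^9)$. The $O(\lambda)$ level shifts change the denominators by a relative $O(\lambda^{-2})$. After choosing the signs of the basis states, the effective Hamiltonian of this finite system is

$$
{\rm const}+wQ+\xi\sum_i|i\rangle\langle i|-\Big(|0\rangle\langle v|+g\sum_i|0\rangle\langle i|+{\rm h.c.}\Big)+O(1/\lambda). \tag{6}
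$$

For $\xi$ near 1 and small $g$, its ground state is $(|0\rangle+|v\rangle)/\sqrt2+O(g+1/\lambda)$, with gap near 2. If $v$–$v$ is empty, $|v\rangle$ is forbidden and the energy is higher by nearly 1. This proves all claims except Eq. (5).

Only the symmetric combination of the $|i\rangle$ couples to $|0\rangle$. Up to the constant and $O(1/\lambda)$, the ground energy is therefore $wQ+e(g^2Q)$. Here $e(z)$ is the analytic root near $-1$ of

$$
z=(e-\xi)(e-1/e).
$$

Putting $e=-1-\delta$ gives $z=2(1+\xi)\delta+(1-\xi)\delta^2+\xi\delta^3+O(\delta^4)$. Hence

$$
e(z)=-1-\frac{z}{2(1+\xi)}+a_2z^2+a_3z^3+O(z^4), \tag{7}
$$

with

$$
a_2=\frac{1-\xi}{8(1+\xi)^3},\qquad a_3\big|_{\xi=1}=\frac1{256}.
$$

Write $e_Q=e(g^2Q)$. The choice $w=(e_0-e_2)/2$ makes $Q=0$ and $Q=2$ degenerate. The levels $Q=1$ and $Q=3$ are then degenerate if

$$
g^{-4}(e_3-e_2-e_1+e_0)=4a_2+18a_3g^2+O(g^4)=0 .
$$

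Since $a_2$ has a simple zero at $\xi=1$, the implicit function theorem gives a solution $\xi=1+9g^2/8+O(g^4)$. The odd levels lie above the even ones by

$$
\Delta=e_1-\frac{e_0+e_2}{2}=-a_2g^4-3a_3g^6+O(g^8)=\frac{3g^6}{512}+O(g^8).\qquad\blacksquare
$$

Summing Eq. (2) over the cell shows that, in these states, $A_c=(-1)^Q$ equals its fermion parity up to a fixed sign. Equation (5) is thus a pairing energy.

***Emerging loop liquid.–*** For each $\sigma$, rotate $\phi_0$ into $\phi_\sigma$ in the real plane that they span. These rotations, controlled by the bonds, commute between cells. Call their product $U_0$.

In $\phi_0$ every $s$–$p$ link is a dimer, because $p$ has no other. Thus $\phi_0$ is allowed for every $\sigma$, and $U_0$ commutes with all $\Pi_{\mathbf r}$.

Define $q_c=1-|\phi_0\rangle\langle\phi_0|_c$ and, for each hexagon $\alpha$ of bonds, $B_\alpha=\prod_{e\in\alpha}X_e$. The operators

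$$
N_q=\sum_cq_c,\qquad N_A=\sum_c\frac{1-A_c}{2},\qquad N_B=\sum_\alpha\frac{1-B_\alpha}{2}
$$

are sums of mutually commuting projectors, which we call *checks*. Let $N=N_q+N_A+N_B$, and let $P$ project on its kernel. In this kernel every cell is in $\phi_0$, and the bonds form an equal-amplitude superposition of closed loops in each of four winding sectors. These are the loop states of Theorem 1.

For a bond $e=cc'$, set $\hat X_e=X_e(1-q_c)(1-q_{c'})$. Equation (4) gives $T_e(1-q_c)(1-q_{c'})=\hat X_e$, and hence
$$
\pm(T_e-\hat X_e)\le2(q_c+q_{c'}).
$$
Lemma 1 now yields, up to a constant,

$$
U_0^\dagger HU_0/\Delta=Y+N_A-h\sum_e\hat X_e+R',\qquad Y=\sum_ck_c-h\sum_e(T_e-\hat X_e). \tag{8}
$$

Here $k_c$ is the rotated $H_c/\Delta$ with its $\sigma$-dependent ground energy subtracted. The $k_c$ commute, $k_c(1-q_c)=0$, and $k_c\ge q_c/(2\Delta)$. For $h\le1$ and small $g$, it follows that $Y\ge N_q$ and that $Y$ annihilates the kernel of $N_q$.

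The remainder $R'$ collects the error in Eq. (5) and the differences $U_0^\dagger T_eU_0-T_e$. We also include in it the changes of the couplings allowed in Theorem 1. It has finite range, and its terms have norm

$$
\rho'=O\big(g+1/(\lambda\Delta)+\epsilon/\Delta\big). \tag{9}
$$

We say that a family $\{O_c\}$, or its sum, has *profile* $f$ if $\|O_c\|\le f(0)$ and, for every $j$, $O_c$ is within $f(j)$ in norm of an operator supported within $j$ cells of $c$.

**Lemma 2.** Fix $n\ge6$. For small $h>0$ there is a finite-range anti-Hermitian $\mathcal S$, with terms of norm $O(h)$ that commute with all $q_c$ and $\Pi_{\mathbf r}$, such that

$$
e^{\mathcal S}\Big(N_A-h\sum_e\hat X_e\Big)e^{-\mathcal S}={\rm const}+H_n+R_n .
$$

Here $R_n$ has profile $C_nh^{n+1}e^{-j}$ and commutes with all $\Pi_{\mathbf r}$. Moreover, for an absolute constant $\kappa>0$,

$$
H_nP=0,\qquad H_n\ge\tfrac12N_A+\kappa h^6N_B-\tfrac12N_q .
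$$

The proof is in Supplementary Sec. II. Conjugating Eq. (8) by $e^{\mathcal S}$ gives $H_*+R$ up to a constant, where

$$
H_*=e^{\mathcal S}Ye^{-\mathcal S}+H_n,\qquad R=R_n+e^{\mathcal S}R'e^{-\mathcal S}.
$$

Since $\mathcal S$ commutes with $N_q$,

$$
H_*P=0,\qquad H_*\ge\gamma N,\qquad\gamma=\kappa h^6 . \tag{10}
$$

***Topological order.–*** The remainder $R$ is extensive, and $H_*$ contains terms much larger than its gap. We therefore need a version of the stability theorems [12,13] with explicit dependence on $\gamma$. It is proved in Supplementary Sec. III.

**Lemma 3.** Let $H_*P=0$ and $H_*\ge\gamma N$ with $0<\gamma\le1$. Let $R=\sum_cR_c$ with Hermitian $R_c$, and $H_\theta=H_*+\theta R$. Suppose that, for $0\le\theta\le1$, the operators $e^{itH_\theta}R_ce^{-itH_\theta}$ have profile

$$
C\rho\min(1,e^{b|t|-aj}), \tag{11}
$$

with $C,a,b>0$. There is $c_0=c_0(C,a,b)>0$ such that, if $\rho\le c_0\gamma^{14}$, then $H_*+R$ has a gap of at least $\gamma/2$ above its fourth level. Its four lowest levels span $V\,{\rm Ran}\,P$. The unitary $V$ is quasi-local and commutes with every operator that commutes with $H_*$ and $R$.

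*Proof of Theorem 1.* We first verify Eq. (11). The operator $e^{-\mathcal S}H_\theta e^{\mathcal S}$ equals $\sum_ck_c$ plus terms of profile $Ce^{-j}$, with $C$ independent of the small and large parameters.

The $k_c$ are large, but they commute. Passing to their interaction picture therefore preserves norms and enlarges supports by a bounded amount at all times. The Lieb-Robinson bound (Sec. III) gives Eq. (11) with
$$
\rho=O(h^{n+1}+\rho'),
$$
and with $C,a,b$ independent of $h,g,\lambda,\Lambda,M,\epsilon$ and $L$.

Take $n=84$. Since $\gamma^{14}=\kappa^{14}h^{84}$, we can fix $h$ so small that the first contribution to $\rho$ is below $c_0\gamma^{14}/2$. Then choose, in this order, $g$ small, $\lambda$ large, $\Lambda$ and $M$ large, and $\epsilon$ small. By Eq. (9), the second contribution is also below $c_0\gamma^{14}/2$.

Lemma 3 gives the gap $E_g=\gamma\Delta/2$ and the low space $U\,{\rm Ran}\,P$, where $U=U_0e^{-\mathcal S}V$. Each factor commutes with all $\Pi_{\mathbf r}$, so this space lies in the gauge vacuum.

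We next use local indistinguishability [12]. Let $O$ be supported within $j$ cells of $c$, where $j\le j_*$ and $j_*$ is a small fixed fraction of $L$. Let $P_{c,j}$ project on the kernel of all checks in a slightly larger ball. Then

$$
P_{c,j}OP_{c,j}=\omega(O)P_{c,j},\qquad\omega(O)=\tfrac14{\rm Tr}\,PO . \tag{12}
$$

Indeed, the $q_c$ fix the state of all non-bond links. A Pauli string on the bonds in the ball either anticommutes with a nearby $A_c$ or $B_\alpha$, or is proportional to a product of them.

Applying Eq. (12) to local approximants of $U^\dagger OU$ proves (b). Summing over the $O(L^2)$ terms of $H$ gives the splitting in (a).

For (c), take a normalized $\Omega\in{\rm Ran}\,P$ and a bond path $\mathcal C$ from $c$ to $c'$, and put
$$
\Psi_{cc'}=U\prod_{e\in\mathcal C}X_e\,\Omega .
$$
This state obeys Gauss' law. Before dressing it violates only $A_c$ and $A_{c'}$, which gives the parity statement.

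Conjugating Eq. (12) by the string shows that the undressed state in a ball depends only on the defects in that ball. A term of $U^\dagger HU$ at distance $j$ from both defects therefore has its vacuum expectation up to $O(j^{-\infty})$. A term near $c$ depends on $c'$ and $\mathcal C$ only through $O(\ell^{-\infty})$. Summing the terms gives the energy formula.

Finally, multiply the operators $A$ over all cells within $\ell/2$ of $c$. The product equals $\prod Z_e$ over the bonds leaving this region. Its conjugate by $U$ has eigenvalue $+1$ on $\Psi_0$ and $-1$ on $\Psi_{cc'}$. It is localized near the boundary of the region, so it commutes with $O$ up to $O(\ell^{-\infty})$. This proves the bound on the matrix element. $\blacksquare$

***String tension.–*** We now turn to the diagnostic of Ref. [2]. It is $S_T=E-E_0$, where $E$ is the ground energy with static charges $G=+1$ and $G=-1$ at two sites.

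String breaking is expected on general grounds [5,6]. For spin-1/2 links, however, Pauli blocking and saturated links may obstruct any given screening move. The following argument shows that some short move is always available.

**Theorem 2.** Take any torus with even sides of length at least 4, any couplings in Eq. (1), and two charges at lattice distance greater than 6. Then

$$
S_T\le2\max_{\mathbf r}|\mu_{\mathbf r}|+392\max_{\mathbf r\mathbf r'}|J_{\mathbf r\mathbf r'}| . \tag{13}
$$

*Proof.* A unit charge at $\mathbf r$ changes the allowed values of $d_{\mathbf r}$ to $\{2,3\}$ or $\{0,1\}$. Start from a configuration with no static charge within distance 6 of $\mathbf r$. If $d_{\mathbf r}$ is already allowed, changing $n_{\mathbf r}$ gives a state in the new sector.

Otherwise we must raise $d_{\mathbf r}$ from 1 to 2, or lower it from 2 to 1. We do so by flipping a path from $\mathbf r$ that alternates between empty links and dimers. Interior sites keep their $d$. The path is admissible if its far end stays in $\{1,2\}$, and then only the fermion occupation at that end changes.

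Suppose no admissible path has at most six links. Call the sublattice of $\mathbf r$ even. Let $a_k$ count the even sites reachable by alternating paths of at most $2k$ links, including $\mathbf r$. Let $b_k$ count the odd sites reachable with at most $2k+1$ links. For $k\le2$:

- When raising, all these even sites have $d=1$ and all odd ones have $d=2$. Counting empty links gives $3a_k\le2b_k$, and counting dimers gives $2b_k\le a_{k+1}$.
- When lowering, the even sites have $d=2$ and the odd ones have $d=1$. Counting dimers gives $2a_k\le b_k$, and counting empty links gives $3b_k\le2a_{k+1}$.

In both cases $a_{k+1}\ge3a_k$. Also $a_1\ge6$. When raising this follows from $b_0=3$. When lowering, the two dimer partners of $\mathbf r$ have at least six neighbors between them, all reachable.

Thus $a_3\ge54$. But at most 49 even sites lie within distance 6 of $\mathbf r$, a contradiction.

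Now start from a ground state. Measure all occupations in this ball and all links touching it, of which there are at most $4\cdot49=196$. For each outcome apply the change just constructed. The result is a mixed state in the new sector.

The hopping terms on the measured links now have zero expectation, and all other hopping terms keep theirs. The mean potential energy changes by at most $\max|\mu|$. The ground energy therefore rises by at most $\max|\mu|+196\max|J|$. Repeating the argument for the second charge proves Eq. (13). $\blacksquare$

The constant 392 is crude, but it is independent of distance and system size. Equation (13) excludes logarithmic growth of $S_T$ in the disordered phase of Ref. [2]. It also shows that the linear growth in the striped phases must stop at a finite distance, however wide the system is.

***Conclusions.–*** Hopping and on-site potentials suffice for a gapped, deconfined, RK-like phase of the 2D spin-1/2 $U(1)$ QLM. The phase exists in the thermodynamic limit and survives small changes of every coupling. Since the static energy is bounded for all couplings, what identifies deconfinement is the topological degeneracy and the existence of charges that cannot be created locally.

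Our construction uses widely separated energy scales and gives a very small gap, so it is an existence proof rather than an experimental design. It does not decide whether the uniform point $J_x=J_y$, $\mu=0$ is deconfined. The degeneracy on the torus and the parity loop of Theorem 1 provide tests of whether that point belongs to the phase found here.

---

# Supplementary material

## I. Elimination of the fermions

Local elimination of fermions by means of a gauge field is known [14]. We give the version needed here. For $e=\mathbf r\mathbf r'$ with $\mathbf r\in{\rm A}$, let

$$
\Gamma_e=(\psi_{\mathbf r}+\psi_{\mathbf r}^\dagger)(\psi_{\mathbf r'}-\psi^\dagger_{\mathbf r'})(S^+_e+S^-_e).
$$

These operators are Hermitian and square to one. Two distinct $\Gamma_e$ anticommute if their links share a site, and commute otherwise. The part of $\Gamma_e$ that preserves Gauss' law is exactly the hopping operator in Eq. (1).

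Define $|D\rangle$ by applying to $|D_0\rangle$ the product of the $\Gamma_e$ over the links where $D$ and $D_0$ differ, with earlier links to the left. Each $\Gamma_e$ changes the parity of both $n$ and $d$ at its ends. Hence $|D\rangle$ obeys Eq. (2) whenever $D$ is allowed.

In this basis $\Gamma_e$ acts as $X_e$ times the $Z_{e'}$ of the earlier adjacent links, which proves Eq. (4). In the gauge vacuum, every gauge-invariant local operator is a combination of products of nearby $\Gamma_e$ and $Z_e$. It therefore remains local.

## II. Effective loop Hamiltonian

We prove Lemma 2 by a local Schrieffer-Wolff expansion [15].

A *monomial* of order $k$ is a product of $k$ operators $\hat X_e$ on a connected set of bonds, with repetitions allowed, times a function of the $A_c$ at their ends. Monomials commute with all $q_c$ and $\Pi_{\mathbf r}$. Commutators of monomials are sums of monomials. Each monomial is a sum of monomials $m$ with $[N_A,m]=\nu m$ and $\nu\in\mathbb Z$.

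Construct $\mathcal S=\sum_{k=1}^nh^k\mathcal S_k$ recursively. At order $k$, cancel each $m$ with $\nu\ne0$ by including $m/\nu$ in $\mathcal S_k$. Through order $n$, the transformed Hamiltonian is then $N_A$ plus local terms $h^km$ that commute with $N_A$.

Taylor's formula with integral remainder writes the rest as finite-range terms of norm $O(h^{n+1})$, conjugated by $e^{t\mathcal S}$ with $0\le t\le1$. The Lieb-Robinson bound gives the stated profile of $R_n$.

Combine each retained monomial with its adjoint. For the resulting Hermitian term $m$, let
$$
\pi=\prod_c(1-q_c)\frac{1+A_c}{2},
$$
with the product over the cells it touches. Then $m\pi=\pi m=m_0\pi$, where $m_0$ is a real multiple of a product of $X_e$ over closed loops. For large $L$ these loops are contractible, so $m_0$ is a multiple of a bounded product of the $B_\alpha$.

The difference $m-m_0$ vanishes on the range of $\pi$, and is therefore at least $-C(1-\pi)$. Summed over all terms, these differences are at least $-C_nh(N_A+N_q)$.

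The shortest loop is a hexagon, so the $m_0$ are constants for $k<6$. At order six the only nonconstant contribution is $-\kappa h^6\sum_\alpha B_\alpha$. Ordinary degenerate perturbation theory on one hexagon gives

$$
\kappa=\sum_{\text{orders of the six flips}}\ \prod_{i=1}^5\frac1{\nu_i}>0,
$$

where $\nu_i\ge2$ is the number of defects after $i$ flips.

Subtract from every $m_0$ its value at $B_\alpha=1$. This defines $H_n$ and ensures $H_nP=0$. The sixth order becomes $2\kappa h^6N_B$. The higher orders are at least $-C_nh^7N_B$, because $0\le1-\prod B_\alpha\le\sum(1-B_\alpha)$. Thus

$$
H_n\ge(1-C_nh)N_A+(2\kappa h^6-C_nh^7)N_B-C_nhN_q ,
$$

which proves the lemma for small $h$. $\blacksquare$

## III. Stability of the gap

We use the Lieb-Robinson bound in the following form [16]. Let $F(d)=Ce^{-ad}(1+d)^{-k}$ with $a\ge0$ and $k>2$. Suppose that the terms of a possibly time-dependent Hamiltonian acting on both $y$ and $z$ have total norm at most $F(|y-z|)$. Then its evolution $\tau_t$ satisfies, for disjointly supported $O,O'$,

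$$
\|[\tau_t(O),O']\|\le C'\|O\|\|O'\|e^{b|t|}\sum_{y\in{\rm supp}\,O}\ \sum_{z\in{\rm supp}\,O'}F(|y-z|),
$$

where $C'$ and $b$ depend only on $F$.

Averaging over unitaries outside a ball converts this into a profile. A generator with exponential profile gives a bound of the form (11). A generator with profile $C(1+j)^{-m}$, $m\ge12$, has $F\propto(1+d)^{3-m}$. For $|t|\le1$ it maps profile $(1+j)^{-m}$ to profile $C'(1+j)^{7-m}$.

*Proof of Lemma 3.* We follow the strategy of Ref. [13], using the spectral flow [17] and keeping track of $\gamma$. At $\theta=0$ the gap above the fourth level is at least $\gamma$. Let $[0,\theta_*]\subset[0,1]$ be the maximal interval on which it is at least $\gamma/3$.

*Filtering.* Choose a real even Schwartz function $\chi$ with integral one and Fourier transform supported in $[-1/4,1/4]$. With $\tau_t$ the evolution under $H_\theta$, define

$$
\mathcal F(O)=\int\gamma\chi(\gamma t)\,\tau_t(O)\,dt,
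$$

$$
\mathcal K(O)=\int{\rm sgn}(t)\Big(\int_{\gamma|t|}^\infty\chi\Big)\tau_t(O)\,dt .
$$

Integration by parts gives $O+i[H_\theta,\mathcal K(O)]=\mathcal F(O)$. For $\theta\le\theta_*$, $\mathcal F(O)$ has no matrix elements across the gap.

Let $\partial_\theta V_\theta=i\mathcal K(R)V_\theta$ with $V_0=1$. Then
$$
\partial_\theta(V_\theta^\dagger H_\theta V_\theta)=V_\theta^\dagger\mathcal F(R)V_\theta .
$$
This derivative commutes with the low spectral projector of $V_\theta^\dagger H_\theta V_\theta$, so that projector stays equal to $P$. Hence

$$
V_\theta^\dagger H_\theta V_\theta=H_*+\sum_c\Phi_c,\qquad\Phi_c=\int_0^\theta V_{\theta'}^\dagger\mathcal F(R_c)V_{\theta'}\,d\theta',\qquad[\Phi_c,P]=0 .
$$

*Locality.* Split the time integrals at $|t|=aj/(2b)$ and use Eq. (11). Both $\mathcal F(R_c)$ and $\mathcal K(R_c)$ have profile

$$
C\rho\gamma^{-1}(1+\gamma j)^{-12}\le C\rho\gamma^{-13}(1+j)^{-12}.
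$$

We may assume $\rho\gamma^{-13}\le1$. The Lieb-Robinson bound for $V_\theta$ then shows that $\Phi_c$ has profile
$$
\delta_j=C\rho\gamma^{-13}(1+j)^{-5},
$$
with $C$ independent of $\gamma$ and $L$. Replacing 12 by arbitrary exponents shows that, at fixed $\gamma$, $V_\theta$ is quasi-local.

*Relative bound.* Subtract constants so that $\omega(\Phi_c)=0$. For $j\le j_*$ choose Hermitian approximants $O_j$, supported within $j$ cells of $c$, with $\omega(O_j)=0$ and $\|O_j-\Phi_c\|\le2\delta_j$.

Equation (12) gives $PO_{j_*}P=0$, and therefore $\|\Phi_cP\|=\|P\Phi_cP\|\le2\delta_{j_*}$. Applied to $O_j^2$, it also gives

$$
\|O_jP_{c,j}\|=\|O_jP\|\le4\delta_j .
$$

Consequently $\tilde O_j=(1-P_{c,j})O_j(1-P_{c,j})$ is within $10\delta_j$ of $\Phi_c$. With $\tilde O_{-1}=0$, write

$$
\Phi_c=\sum_{j=0}^{j_*}(\tilde O_j-\tilde O_{j-1})+O(\delta_{j_*}).
$$

The $j$-th difference has norm at most $C\delta_j$. Since $P_{c,j}\le P_{c,j-1}$, it is annihilated on both sides by $P_{c,j}$. It thus lies between $\pm C\delta_j(1-P_{c,j})$.

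The projector $1-P_{c,j}$ is at most the sum of the checks defining it. Each check occurs for $O((1+j)^2)$ centers $c$. Both $\sum_j(1+j)^2\delta_j$ and $L^2\delta_{j_*}$ are at most $C\rho\gamma^{-13}$. Therefore

$$
\pm\sum_c\Phi_c\le C\rho\gamma^{-13}(N+1)\le\frac\gamma8(N+1),
$$

provided $\rho\le c_0\gamma^{14}$ with $c_0$ small enough.

Up to the subtracted constant, $V_\theta^\dagger H_\theta V_\theta$ is at most $\gamma/8$ on the range of $P$ and at least $3\gamma/4$ on its complement. The gap is thus at least $5\gamma/8$ throughout $[0,\theta_*]$. Continuity of the spectrum at finite $L$ forces $\theta_*=1$. Taking $V=V_1$ proves the lemma, since $V$ is built from $H_*$ and $R$ alone. $\blacksquare$
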